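# An explicit bound for the number of tight contact structures on an atoroidal 3-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colin, Giroux and Honda proved that a closed atoroidal 3-manifold carries finitely many tight contact structures up to isotopy, and asked for an effective estimate. We show that the number is at most $2^{Ct^2}$, where $t$ is the number of tetrahedra in a triangulation and $C$ is an absolute constant.

## 1. Introduction

Throughout, $V$ is a closed, connected, oriented 3-manifold, and contact structures are positive and cooriented. We call $V$ *atoroidal* if it contains no embedded incompressible torus. Let $\nu(V)$ be the number of isotopy classes of tight contact structures on $V$.

**Previous results.** Colin, Giroux and Honda proved that $\nu(V)$ is finite when $V$ is atoroidal [CGH1; CGH2, Théorème 2]. For arbitrary $V$ they proved finiteness for fixed Giroux torsion, up to isotopy and Dehn twists along tori [CGH2, Théorème 6]. The introduction of [CGH2] asks for effective estimates of these numbers. Bowden and Colin [BC] remark that a bound could in principle be extracted from a triangulation, but the remark gives none.

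Explicit counts are known for special families, including lens spaces [Gi2, Ho1], many Seifert manifolds [Wu, Gh, CM] and some hyperbolic Dehn fillings [CoM, MN]. We know of no previously stated bound that holds for all atoroidal manifolds, or for all hyperbolic ones.

**Theorem 1.** *There is an absolute constant $C$ such that, if $V$ is atoroidal and has a triangulation with $t$ tetrahedra, then*
$$\nu(V)\le 2^{Ct^2}.$$

The triangulation need not be simplicial. We do not compute $C$.

Any such bound must be at least exponential in $t$. The lens space given by a chain of $k$ unknots with framing $-3$ has a triangulation with $O(k)$ tetrahedra and carries $2^k$ tight structures [Gi2, Ho1]. So the largest value of $\log\nu(V)$, over atoroidal $V$ with at most $t$ tetrahedra, grows at least linearly and at most quadratically. We do not close this gap, and we do not treat toroidal manifolds.

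**Corollary 2.** *A closed oriented hyperbolic 3-manifold with $t$ tetrahedra carries at most $2^{2Ct^2}$ Anosov flows with orientable invariant foliations, up to isotopy orbit equivalence.*

*Proof.* By [BC, Theorem 1.2], such a flow is determined by the isotopy classes of its associated positive and negative contact structures, which are tight. Apply Theorem 1 to both orientations. ∎

**Method.** Three ideas come from [CGH1, CGH2]: minimizing a weight to exclude bypasses, showing that the unbounded part of the resulting structure is described by tori, and cutting along discs of contact. The $I$-bundles and determinant estimates are in the style of normal surface theory, as in [HLP].

The new step is to discard the unbounded part. We build a second decomposition of $V$, of linear size, on which the weight is at most exponential. We then minimize again. This leaves only $O(t)$ integer parameters, each of size $2^{O(t)}$. The finiteness theorem itself is not used.

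All constants implicit in $O(\cdot)$ are absolute.

## 2. Background

We use the following standard facts.

**(F1) Convex surfaces** [Gi1, Ho1]. Closed surfaces, and surfaces with Legendrian boundary of negative twisting, can be made convex. The dividing set $\Gamma$, with the signs of its complementary regions, determines a neighbourhood of the surface up to Giroux flexibility. Disjoint curves that each cross $\Gamma$, and arcs ending on $\Gamma$, can be made Legendrian. In a tight manifold, $\Gamma$ is connected on a sphere and has no contractible closed component on any other surface.

**(F2) Balls** [El]. Two tight structures on a ball that agree near the boundary are isotopic relative to the boundary.

**(F3) Edge rounding** [Ho1]. Where two convex surfaces meet along a Legendrian curve, the ends of their dividing curves alternate. Rounding the corner joins each end to a neighbouring one. The direction of this half-step shift depends only on orientations.

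**(F4) Bypasses** [Ho1, Ho2]. An *attaching arc* meets $\Gamma$ transversely in three points, two of which are its ends. The existence of a bypass along it, on a given side of the surface, depends only on its isotopy class among attaching arcs. Pushing the surface across the bypass changes $\Gamma$ only near the arc and replaces the three crossings by one. There are two sources of bypasses.

- **(a)** Let a convex surface have Legendrian boundary on another convex surface. An outermost boundary-parallel dividing arc on the first gives a bypass for the second, unless it is the only dividing arc of a disc. The attaching arc is centred at the point of $\Gamma$ that the dividing arc encloses.
- **(b)** (Trivial bypasses.) Let an oriented arc $e$ meet $\Gamma$ in $x_1,\dots,x_s$, in this order, and fix a side of the surface. The two sides of $e$ can be named $R$ and $L$, by a rule depending only on orientations, so that the following holds. Suppose $[x_i,x_{i+1}]$ and an arc of $\Gamma$ bound a disc whose interior misses $\Gamma\cup e$. If the disc lies on side $R$ and $i+2\le s$, there is a bypass along $[x_i,x_{i+2}]$. If it lies on side $L$ and $i\ge2$, there is one along $[x_{i-1},x_{i+1}]$.

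**(F5) Solid tori** [Gi2; Ho1; HKM, §2.1]. Let $W$ be a tight solid torus whose convex boundary has $2k$ dividing curves, each with intersection number $p$ with the meridian. Then $p\ge1$.

If $k=1$, at most $p$ tight structures have the given boundary, up to isotopy relative to the boundary.

If $k>1$, then $W$ is the union of a non-rotative collar and a solid torus with two dividing curves of the same slope. Take a convex annulus across the collar whose Legendrian boundary meets each dividing curve once. Its dividing set consists of two arcs crossing the collar and $k-1$ arcs with both ends on $\partial W$. These arcs determine the collar.

## 3. Diagrams and a counting principle

A *diagram* in $V$ consists of:

- a closed, connected, separating surface $\Sigma$;
- a graph $G\subset\Sigma$ whose complementary regions are open discs;
- finitely many discs with interiors in $V\setminus\Sigma$, bounded by embedded cycles of $G$.

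Discs on the same side of $\Sigma$ must be disjoint, and no edge may lie on two discs. The *size* of the diagram is the number $n\ge1$ of edges of $G$.

Let $K$ be the union of $\Sigma$ and the discs. Its *faces* are the regions of $\Sigma\setminus G$ and the discs. They are polygons with at most $3n$ sides in total. The *chambers* are the components of $V$ cut along $K$. Their boundaries inherit cell structures, with at most $3n$ edges in total.

A *position* of a tight structure $\xi$ is an isotopic structure for which $\Sigma$ is convex, with a dividing set $\Gamma$ that is transverse to $G$, misses the vertices and meets every edge. Its *weight* is $|\Gamma\cap G|$. The weight of $\xi$ is the least weight of a position, and a position attaining it is *minimal*.

Given a position, thicken $\Sigma$ to an invariant neighbourhood. On its two boundary surfaces make the disc boundaries Legendrian, and then make the discs convex. By (F1), the dividing set of each face consists of arcs, which we call *chords*.

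After rounding, each chamber has convex boundary, whose dividing set we denote by $\gamma$. An edge that runs along a disc is regarded as pushed slightly into $\Sigma$. By (F3), $\gamma$ consists of the chords, with the ends of chords in the discs shifted by half a step. A *square* is a region of a chamber boundary that is bounded by two arcs of $\gamma$ and two subarcs of edges and contains no vertex.

**Lemma 3.1.** *In a minimal position the following hold.*

1. *No chamber contains a bypass along a subarc of an edge of its boundary.*
2. *A face with $\ell$ sides has at most $\ell$ exceptional chords. Every other chord joins two distinct sides. Those joining a given pair of sides are parallel and consecutive; we call them a* family. *There are at most $2\ell$ families.*
3. *On a chamber boundary with $m$ edges, all but $O(m)$ of the regions cut out by $\gamma$ and the edges are squares.*

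*Proof.* A bypass for $\Sigma$ along a subarc of an edge, or along a parallel arc, lowers the weight by two and leaves that edge meeting $\Gamma$. So no such bypass exists. This proves (1).

In a face of $\Sigma$, call a chord exceptional if both its ends lie on one side. An outermost such chord can be pushed across that edge. By minimality the edge therefore has exactly two points of $\Gamma$. So each side has at most one exceptional chord.

In a disc, the ends of chords alternate with the points of $\Gamma$. Call a chord exceptional if it ends in one of the $\ell$ intervals that contain a vertex. A non-exceptional chord with both ends on one side would enclose an outermost chord of the same kind. By (F4a) this would give a bypass along an edge.

It follows that every chord between two members of a family belongs to that family. Finally, disjoint arcs in an $\ell$-gon join at most $2\ell$ different pairs of sides. This proves (2). The region between consecutive chords of a family is a square, which gives (3). ∎

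**Proposition 3.2.** *Consider a diagram of size $n$, and let $N\ge2$. Assume that:*

- *the chambers other than balls and solid tori are contained in a union of disjoint balls in $V$;*
- *the meridian of each solid torus chamber is represented by a cellular cycle on its boundary with coefficients of absolute value at most $N$.*

*Then at most $N^{O(n)}$ isotopy classes of tight structures have weight at most $N$.*

*Proof.* Put each such structure in minimal position. By Lemma 3.1(2), the chords of an $\ell$-sided face are specified by a non-crossing arrangement of at most $3\ell$ arcs, together with multiplicities at most $N$. So there are $N^{O(n)}$ possibilities for the signed dividing sets on all the faces.

Fix one possibility. By (F1), we may assume that all the corresponding structures agree near $K$. Suppose two of them are also isotopic, relative to the boundary, on every solid torus chamber. Applying (F2) to the ball chambers, and then to the balls in the first hypothesis, shows that they are isotopic.

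It remains to count the restrictions to a solid torus chamber $W$ whose boundary has $m$ edges. Let $\gamma_1,\dots,\gamma_{2k}$ be its dividing curves, in cyclic order. They cross the edges at most $2N$ times in total. Hence $k\le N$, and $p\le2N^2$ in (F5). This settles the case $k=1$.

Let $k>1$. By Lemma 3.1(3), for all but $O(m)$ indices $i$, both annuli of $\partial W\setminus\gamma$ adjacent to $\gamma_i$ consist of squares. For such an $i$, any edge crossing $\gamma_i$ crosses $\gamma_{i-1},\gamma_i,\gamma_{i+1}$ consecutively. All attaching arcs crossing these three curves in order are isotopic. By Lemma 3.1(1) and (F4a), the annulus in (F5) therefore has no outermost arc enclosing $\gamma_i$.

So that annulus has only $O(m)$ outermost arcs. Record whether each of its $2k$ endpoints on $\partial W$ opens an arc, closes an arc, or belongs to an arc crossing the collar. The resulting word has $O(m)$ maximal constant blocks, so there are $N^{O(m)}$ possible words. The word determines the arcs up to rotating the inner boundary, and such a rotation is induced by an isotopy of $W$ relative to $\partial W$. The inner solid torus has at most $2N^2$ tight structures.

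Thus $W$ contributes a factor $N^{O(m)}$. Multiplying over the chambers proves the proposition. ∎

## 4. Spirals and tori

Replace the given triangulation by its second barycentric subdivision, which is simplicial and has $O(t)$ tetrahedra. Define the *first diagram* as follows. The surface $\Sigma$ bounds a regular neighbourhood of the 1-skeleton. The discs are the truncated triangles and one meridian disc for each edge of the triangulation. The graph $G$ is the union of their boundaries.

The regions of $\Sigma\setminus G$ are hexagons, all chambers are balls, and the size is $O(t)$. Exactly three faces meet along each edge of $G$.

Fix a tight structure in minimal position. Let $B$ be a chamber whose boundary has $m$ edges. Its dividing set $\gamma$ is a single curve.

**Lemma 4.1.** *Suppose an edge $e$ of $\partial B$ meets $\gamma$ in $x_1,\dots,x_s$, with $s\ge3$. Write $x_i^R,x_i^L$ for the two copies of $x_i$ after cutting along $e$. Then the arcs of $\gamma\setminus e$ join*
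$$x_1^L\text{ to }x_2^L,\qquad x_{s-1}^R\text{ to }x_s^R,\qquad x_i^R\text{ to }x_{i+2}^L\quad(1\le i\le s-2).$$

*Proof.* Cutting the sphere along $e$ gives a disc with $s$ disjoint arcs, at least two of which are outermost. Since $\gamma$ is connected, no arc joins $x_i^R$ to $x_i^L$. By (F4b) and Lemma 3.1(1), the only possible outermost arcs are the first two listed. A system with exactly two outermost arcs consists of parallel arcs, which gives the remaining pairs. ∎

A *normal curve* on $\partial B$ meets the faces in arcs joining distinct sides. A *normal isotopy* preserves every cell.

**Lemma 4.2.** *There are disjoint annuli $c\subset\partial B$, called* coils, *and integers $w_c>0$, with the following properties.*

1. *Each coil meets the edges in spanning arcs that lie on distinct edges. Each spanning arc contains $w_c+O(1)$ points of $\gamma$. Inside the coil, $\gamma$ spirals by two steps per turn, with the handedness given by Lemma 4.1.*
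2. *Each passage of a coil through a face lies strictly between the first and last chords of a family.*
3. *There are $O(m)$ coils, and their cores are pairwise not normally isotopic.*
4. *Each edge has $O(m)$ points of $\gamma$ outside the coils.*

*Proof.* For an edge $e$, let $\rho_i$ be the arc from $x_i^R$ to $x_{i+2}^L$. Call the region between $\rho_i$ and $\rho_{i+1}$ a *strip* of $e$, and call it *good* if it is a chain of squares. By Lemma 3.1(3), all but $O(m)$ strips of $e$ are good.

Consider a maximal run of at least ten consecutive good strips. Its union is a rectangle whose ends are glued along $e$ with a shift of two steps, so it is an annulus.

This annulus crosses any other edge $e'$ at most once. Indeed, take an arc $\rho_i$ in the middle of the run. By Lemma 4.1 for $e'$, two successive crossings of $\rho_i$ with $e'$ would be at most two steps apart on $e'$. But the points within two steps of a crossing lie on $\rho_{i\pm1}$ and $\rho_{i\pm2}$.

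If the annulus crosses $e'$, then all but two of the strips of $e'$ that start in it stay in it. They therefore belong to one maximal run of $e'$. Exchanging $e$ and $e'$, we see that the two runs cover the same annulus, up to two strips at each boundary. Hence two of our annuli that share a square agree up to four strips at each boundary.

Now keep only the runs with at least 100 strips. Trim a margin of ten strips from each boundary, making the boundary curves normal. Let the coils be a maximal disjoint subfamily of the trimmed annuli. Then (1) and (2) hold. Each edge has $O(m)$ maximal runs, and each run is either short or agrees with a coil up to $O(1)$ strips. This gives (4).

Suppose two coils had normally isotopic cores. By Lemma 3.1(2), the annulus between them would consist of squares. On a common edge they would then come from the same maximal run, and so they would overlap. Thus every complementary region of the coils contains a region that is not a square. Lemma 3.1(3) now gives (3). ∎

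Assign a variable $x_c$ to each coil of each chamber. There are $O(t)$ variables. For each family $F$ in a face with adjacent chambers $B$ and $B'$, impose
$$\sum_{\substack{c\subset\partial B\\ c\text{ runs along }F}}x_c=\sum_{\substack{c\subset\partial B'\\ c\text{ runs along }F}}x_c .$$
Write this system as $Ax=0$. At $x=w$, both sums equal $|F|+O(t)$. So every entry of $Aw$ is $O(t)$.

A non-negative integer solution defines a closed embedded surface. Take $x_c$ parallel copies of the core of each coil, span them by disjoint discs in the chambers, and match the discs across the faces.

**Lemma 4.3.** *Every two-sided component $T$ of such a surface is a torus.*

*Proof.* Give each edge of $G$ a coordinate in which the points of $\Gamma$ are consecutive integers. The ends of non-exceptional chords in the discs are then at half-integers. A family with at least two chords determines an isometry between the coordinate lines of its two sides, sending one end of each chord to the other.

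The trivalent graph $T\cap K$ has $v>0$ vertices and cuts $T$ into $f$ discs. Coorient $T$, and at each vertex use the coorientation to orient the coordinate line. Each oriented edge of $T\cap K$ then determines a translation. The amounts of these translations form a real 1-cochain $h$ on $T$.

Let $\Delta$ be one of the $f$ discs, oriented by $T$. Let $k(\Delta)$ be the number of points where $\partial\Delta$ passes between a face of $\Sigma$ and a disc of the diagram. Following $\gamma$ once around the corresponding coil gives a translation by $2\varepsilon$. This translation is composed of the chord translations and a shift of $\varepsilon'/2$ at each of those $k(\Delta)$ points. The signs $\varepsilon,\varepsilon'\in\{\pm1\}$ do not depend on $\Delta$, by Lemma 4.1 and (F3). Thus
$$h(\partial\Delta)=2\varepsilon-\tfrac12\varepsilon'k(\Delta).$$

Each vertex is counted by exactly two of its three adjacent discs, so $\sum k(\Delta)=2v$. Summing over the closed oriented surface $T$ gives $0=2\varepsilon f-\varepsilon'v$. Hence $v=2f$, and $\chi(T)=v-\frac32v+f=0$. ∎

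**Proposition 4.4.** *One can designate some coils as* thick *so that the following hold.*

1. *Outside the thick coils, the curves $\gamma$ cross the edges at most $N_0=2^{O(t)}$ times in total.*
2. *If there are thick coils, then some integer solution of $Ax=0$, positive exactly on the thick coils and zero elsewhere, defines a union of tori.*

*Proof.* We first bound the vertices of the polyhedron
$$\Pi=\{x\ge0: Ax=Aw\}.$$

The coils on a sphere $\partial B$ are the edges of a dual tree. Root this tree, and let $y_u$ be the sum of the $x_c$ along the path from the root to the vertex $u$. Use the $y_u$, for non-root $u$, as new variables. Each $x_c$ is a difference of at most two of them.

The coils on $\partial B$ that run along a given family form a path in the tree. Their sum is therefore $y_u+y_{u'}-2y_{u''}$, where $u,u'$ are the ends of the path and $u''$ is their nearest common ancestor. So, in the new variables, every equation of $Ax=Aw$ and every equation $x_c=0$ has an integer coefficient row of $\ell^1$-norm at most 8.

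A vertex of $\Pi$ solves a nonsingular system of $O(t)$ such equations, with right-hand sides $O(t)$. By Cramer's rule and Hadamard's inequality, its coordinates are at most $2^{O(t)}$.

Write $w=r+z$, where $r$ is a convex combination of vertices of $\Pi$, $z\ge0$ and $Az=0$. Call $c$ thick if $z_c>0$. Every other coil has $w_c=r_c\le2^{O(t)}$, so Lemma 4.2 gives (1).

The cone $\{x\ge0:Ax=0\}$ is rational, so it contains an integer point with the same support as $z$. Twice this point defines a two-sided surface, and Lemma 4.3 gives (2). ∎

The *pattern* of the position is the set of normal isotopy classes of the cores of its thick coils. A curve that crosses each edge at most once is determined by the edges it crosses and a non-crossing matching in each face. So there are $2^{O(t)}$ possible cores. A pattern has $O(t)$ elements, and hence

$$\text{at most }2^{O(t^2)}\text{ patterns occur.}\tag{4.1}$$

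## 5. A topological lemma

In this section and the next, $V$ is irreducible, atoroidal and not Seifert fibred. We count $S^3$, $S^1\times S^2$ and lens spaces as Seifert fibred.

Call a submanifold of $V$ *small* if it is a ball, a solid torus, or a manifold with torus boundary that becomes a ball when a 2-handle in $V$ is attached. A small submanifold that is neither a ball nor a solid torus is the exterior of a nontrivial knot, and we call it *knotted*. A compact connected submanifold is *large* if all its complementary components are small.

**Lemma 5.1.**

1. *Every finite family of disjoint spheres and tori has a large complementary component. If the family contains the boundary of a large submanifold $M$, this component lies in $M$.*
2. *Finitely many disjoint knotted submanifolds are contained in a union of disjoint balls.*
3. *A large submanifold, with its boundary spheres capped off, is not a connected sum of Seifert manifolds.*

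*Proof.* (1) Every sphere bounds a ball. Compressing a torus gives a sphere, so every torus also has a small side. The two sides cannot both be small, since $V$ would then be $S^3$ or a lens space.

The same compression argument shows that a submanifold of a ball or solid torus, bounded by one sphere or torus, is small. Hence the small sides of two disjoint surfaces cannot cover $V$, and so they are disjoint or nested. Removing the maximal small sides leaves the required component.

(2) Let $X_1,\dots,X_k$ be disjoint and knotted. Their boundaries are compressible in $V$ but incompressible in the $X_i$. By an innermost disc argument, some $\partial X_i$ has a compressing disc whose interior misses all the $X_j$. Attach a neighbourhood of this disc to $X_i$. The result is bounded by a sphere. It is a ball, since otherwise both sides of $\partial X_i$ would be small. Repeat with the remaining $X_j$, pushing each new disc off the balls already constructed.

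(3) Let $M$ be large, and apply (2) to its knotted complementary components. Each resulting ball is the union of some $X_i$ and a 2-handle. Replace $X_i$ by a solid torus whose meridian meets the attaching circle of that handle once. The union is again a ball, so $V$ is unchanged up to diffeomorphism. (This is Fox's re-embedding trick.)

Thus $V$ is a Dehn filling of $M$ with its spheres capped off. Every Dehn filling of a Seifert manifold is a connected sum of Seifert manifolds [He]. If (3) failed, the irreducible manifold $V$ would be Seifert fibred. ∎

**Lemma 5.2.** *Let $\mathcal T$ be a nonempty union of disjoint tori, and let $V'$ be $V$ minus an open neighbourhood of $\mathcal T$. Let $\mathcal P\subset V'$ be a compact $I$-bundle that meets $\partial V'$ in its $\partial I$-bundle. Then some component $J$ of the closure of $V'\setminus\mathcal P$ becomes large when disjoint 2-handles in $V$ are attached along some of the annuli $J\cap\mathcal P$.*

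*Proof.* The frontier of $\mathcal P$ in $V'$ is a family of annuli. Start with the large component $M$ of $V'$.

*Step 1.* Suppose one of these annuli $E$ lies inside $M$ and has a boundary curve that is essential in $\partial M$. Let $Z\subset M$ be a regular neighbourhood of $E$ and the one or two boundary tori it meets.

If both curves of $\partial E$ are essential, then $Z$ is a circle bundle over a surface.

Otherwise one curve bounds a disc $\delta\subset\partial M$. Pushing $E\cup\delta$ into $M$ gives a compressing disc for the torus containing the essential curve. A neighbourhood of this torus and this disc is a punctured solid torus. To recover $Z$, attach a 1-handle from its boundary sphere either to that sphere again or to a collar of the other torus. So $Z$ is the connected sum of a solid torus with either a solid torus or $T^2\times I$.

In all cases $\partial Z$ consists of tori, and $Z$ is not large by Lemma 5.1(3). By Lemma 5.1(1), some component of $M$ cut along $E$ is large. Its boundary again consists of tori. Replace $M$ by this component.

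After finitely many steps, both boundary curves of every annulus remaining inside $M$ bound discs in $\partial M$.

*Step 2.* Add an outer collar to $M$, and push the interiors of all these discs into the collar so that they become disjoint. Each remaining annulus $E$, with its two discs, forms a sphere $S_E$.

By Lemma 5.1(1), one of the pieces into which these spheres cut the enlarged $M$ is large. This piece is the union of some pieces of the collar and one component $J$ of $M$ cut along the remaining annuli. Each of these collar pieces is a ball or a copy of $T^2\times I$.

Each sphere $S_E$ adjacent to $J$ bounds a ball on the side away from $J$. Regard this ball as a 2-handle attached to $J$ along $E$, and let $\widehat J$ be the union of $J$ and these handles. The complement of $\widehat J$ consists of balls and of small submanifolds with collars added. So $\widehat J$ is large.

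The manifold $J$ is a component of either $\mathcal P$ or the closure of $V'\setminus\mathcal P$. In the first case $\widehat J$ is an $I$-bundle over a surface $Q$, with $2\chi(Q)=\chi(\partial\widehat J)\ge0$. After its spheres are capped off, it is $S^3$, $\mathbb{RP}^3$, a solid torus, or an $I$-bundle over a torus or Klein bottle. This contradicts Lemma 5.1(3), so the second case holds. ∎

## 6. The second diagram

**Proposition 6.1.** *For each nonempty pattern that occurs, there is a diagram with the following properties.*

1. *It has size $O(t)$, and all its chambers are small.*
2. *The meridians of its solid torus chambers are represented by cellular cycles with coefficients of absolute value at most $2^{O(t)}$.*
3. *Every tight structure having a minimal position with that pattern has weight at most $2^{O(t)}$ on the new diagram.*

*Proof.* Fix once and for all a union of tori $\mathcal T$ for the pattern, as in Proposition 4.4(2). Unless stated otherwise, edges, faces and chambers refer to the first diagram.

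**Construction and proof of (1).** The surface $\mathcal T$ cuts the chambers into balls, the faces into *polygons* and the edges into *segments*. Thickening these pieces gives a handle structure on the manifold $V'$ of Lemma 5.2. The balls give 0-handles, the polygons 1-handles, the segments 2-handles and the vertices 3-handles.

Call a segment *inner* if both its ends lie on $\mathcal T$. Call a polygon *flat* if it is bounded by two inner segments and two arcs of $\mathcal T$. The handles of the inner segments and flat polygons form an $I$-bundle $\mathcal P$.

Take $J$ from Lemma 5.2, and let $\widehat J$ be the large manifold obtained by adding the 2-handles. Let $H$ be the handlebody formed by the 0-handles and 1-handles of $J$.

Mark a point in the polygon of each 1-handle of $H$. These polygons are not flat. A 0-handle of $H$ meets the boundary of its chamber in a connected planar surface $P$, tiled by polygons. Let $\Lambda_P$ be the dual graph of this tiling, with the marked points as its vertices. It meets each non-flat polygon in a star, with one leg for each segment on the polygon's boundary, and it crosses each flat polygon in an arc.

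The graph $\Lambda_P$ is connected. It crosses each edge at most once, because the disjoint separating curves of $\mathcal T\cap\partial B$ each do so.

Join the edges of the graphs $\Lambda_P$ by straight strands along the 1-handles. This gives disjoint closed curves on $\partial H$. They are precisely the cores of the annuli along which $H$ meets $\mathcal P$ and the 2-handles of $J$. Let $G'$ be the union of these curves and the belt circles of the 1-handles. Since every $\Lambda_P$ is connected, the regions of $\partial H\setminus G'$ are discs.

The new diagram has surface $\partial H$ and graph $G'$. Its discs are the co-cores of the 1-handles of $H$ and the cores of all the 2-handles of $\widehat J$. Its chambers are the 0-handles and 3-handles of $J$ and the complementary components of $\widehat J$. All of them are small.

In a face with $\ell$ sides, the arcs of $\mathcal T$ form at most $2\ell$ parallel classes. So the non-flat polygons of that face have $O(\ell)$ boundary segments in total. The 4-valent graph $G'$ therefore has $O(t)$ vertices, which proves (1).

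**Proof of (2).** The handlebody $H$ is isotopic to a thin neighbourhood of a graph that meets $K$ in the marked points. In each chamber this graph is a union of cones, one for each $P$, separated from each other by discs.

Let $\mu_p$ be a small loop in $K$ around the marked point $p$. By Mayer–Vietoris, $H_1(V\setminus H)$ is the quotient of $H_1(G)\oplus\bigoplus_p\mathbb Z\mu_p$ by the relations
$$\partial f=\sum_{p\in f}\pm\mu_p\quad\text{for each face }f,\qquad\sum_{p\in P}\pm\mu_p=0\quad\text{for each }P.$$
Write these relations as integer vectors, with coordinates indexed by the edges of $G$ and the marked points. Their $\ell^1$-norms have sum $O(t)$. So the product of any collection of these norms is at most $2^{O(t)}$.

Let $W$ be a solid torus chamber of the new diagram. The complement of $H$ is obtained from the new chambers outside $H$ by adding 1-handles, so $H_1(W)$ injects into $H_1(V\setminus H)$. Hence the meridian spans the kernel of $H_1(\partial W;\mathbb Q)\to H_1(V\setminus H;\mathbb Q)$.

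Choose edge cycles $a,b$ of length $O(t)$ that form a basis of $H_1(\partial W)$. Pushed into $K$ minus the marked points, they consist of $O(t^2)$ embedded arcs in faces. Each such arc differs homologically from a path in the boundary of its face by a signed sum of distinct loops $\mu_p$. So $a$ and $b$ have coordinates bounded by a polynomial in $t$.

Take a maximal independent set of relation vectors and adjoin $a$ and $b$. These vectors satisfy a linear dependence that is unique up to scale. By Cramer's rule and Hadamard's inequality, it can be chosen with integer coefficients of absolute value at most $2^{O(t)}$. The coefficients of $a$ and $b$ give a nonzero integer multiple of the meridian. This proves (2).

**Proof of (3).** Take a minimal position with the given pattern. We first draw the graphs $\Lambda_P$ so that they have few crossings with $\gamma$.

In each face, consider the families of chords that are parallel to arcs of $\mathcal T$. Remove the open band between the first and last chord of each such family. The remaining closed discs correspond bijectively to the non-flat polygons. By Lemma 4.2(2), they miss the thick coils on both sides of the face. Each of them therefore contains $O(N_0)$ chords, and each contains at least one, possibly on its boundary.

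Place each marked point on a chord of the corresponding disc. Draw its star in that disc, with each leg crossing each chord at most once. We use the same star on both sides of the face.

Normally isotope $\mathcal T$ so that, away from the edges, its arcs lie in the removed bands. On each chamber boundary, a further normal isotopy that misses the marked points moves the curves of $\mathcal T$ into the corresponding thick coils. The surfaces $P$ thus correspond to complementary regions of the thick coils, and we can complete the stars to the graphs $\Lambda_P$ inside these regions.

The edges cut these regions into discs, each containing $O(N_0)$ arcs of $\gamma$. Draw each remaining piece of $\Lambda_P$ so that it crosses each of those arcs $O(1)$ times. The graphs $\Lambda_P$ then cross the curves $\gamma$ at most $t^{O(1)}N_0$ times in total.

We now build a convex copy of $\partial H$. Let $E_P$ be a thin disc neighbourhood of a spanning tree of $\Lambda_P$. These discs are disjoint. Each $\partial E_P$ crosses $\gamma$ at least twice and at most $t^{O(1)}N_0$ times.

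Push the chamber boundary slightly inwards along its contact vector field, and make the curves $\partial E_P$ Legendrian. Span them by disjoint convex discs $E_P^*$ parallel to the $E_P$. After rounding, $E_P\cup E_P^*$ is a convex sphere bounding a copy of the 0-handle. By tightness, the dividing set of $E_P^*$ consists of arcs, so it has at most $t^{O(1)}N_0$ components. The parts of $\Lambda_P$ outside $E_P$ become disjoint arcs in $E_P^*$. We draw them so that each crosses each dividing arc at most once.

Each marked point lies on a dividing curve, so the flow line of the contact vector field through it is Legendrian. Join the balls by contact 1-handles along these flow lines. The result is isotopic to $H$ and has convex boundary. On each 1-handle the dividing set consists of two straight arcs, which cross the belt circle twice and each strand $O(1)$ times.

This dividing set meets $G'$ in at most $t^{O(1)}N_0$ points. Finger moves make it meet every edge of $G'$, at a cost of $O(t^2)$ further points. The weight is therefore at most $2^{O(t)}$. ∎

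**Corollary 6.2.** *Theorem 1 holds when $V$ is irreducible and not Seifert fibred.*

*Proof.* For the empty pattern, Proposition 4.4 bounds the weight on the first diagram by $2^{O(t)}$. For any other pattern, use the diagram of Proposition 6.1. Its knotted chambers lie in disjoint balls by Lemma 5.1(2).

In both cases Proposition 3.2 applies with $n=O(t)$ and $N=2^{O(t)}$. So each pattern accounts for at most $2^{O(t^2)}$ isotopy classes. Now apply (4.1). ∎

## 7. Seifert manifolds and connected sums

**Proposition 7.1.** *If $V$ is irreducible, atoroidal and Seifert fibred, then $\nu(V)\le2^{O(t)}$.*

*Proof.* The group $\pi_1V$ has a presentation with $O(t)$ generators and relators of length at most 3. By Hadamard's inequality, the torsion subgroup of $H_1(V)$ has order at most $2^{O(t)}$. A lens space, including $S^3$, has $O(|H_1|)$ tight structures [El, Gi2, Ho1].

In the remaining cases $V=M(e_0;r_1,r_2,r_3)$ fibres over $S^2$ with three exceptional fibres. Here $e_0\in\mathbb Z$, and $r_i\in(0,1)$ has denominator $a_i$. Assume that $a=a_3$ is the largest denominator, and put $e=e_0+r_1+r_2+r_3$.

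*Bounding the invariants.* If $e_0\le-4$, then $|H_1(V)|=a_1a_2a_3|e|\ge|e_0|-3$. So $|e_0|\le2^{O(t)}$ whenever $e_0<0$.

To bound $a$, consider $\operatorname{Hom}(\pi_1V,SO(3,\mathbb C))$. It is defined by equations of degree at most 3 in $O(t)$ variables. By Bézout's inequality it has at most $2^{O(t)}$ irreducible components.

The quotient of $\pi_1V$ by the central fibre class is
$$\langle g_1,g_2,g_3\mid g_1^{a_1},\ g_2^{a_2},\ g_3^{a_3},\ g_1g_2g_3\rangle.$$
For $i=1,2$, send $g_i$ to a rotation through $2\pi\lfloor a_i/2\rfloor/a_i$, an angle in $[2\pi/3,\pi]$. As the axes vary, the product takes every rotation angle in $(\pi/3,\pi)$, with the two rotations not commuting. This gives at least $a/3-1$ non-abelian representations, on which $g_3$ has distinct traces.

A nontrivial element close to the identity in $SO(3,\mathbb C)$ has abelian centralizer. So the fibre class maps to the identity near each of these representations, and hence on any irreducible component through it. On such a component $g_3^a$ maps to the identity, so the trace of $g_3$ is constant. The components are therefore distinct, and $a\le2^{O(t)}$.

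*Structures with a Legendrian regular fibre of twisting zero.* By [CGH1, §6.1], such a structure is isotopic to one that equals one of two fixed models outside neighbourhoods of the exceptional fibres. Each neighbourhood has two vertical dividing curves on its boundary. By (F5), there are $O(a^3)$ such structures.

*Structures of maximal twisting $-q<0$.* By [Wu], these do not exist when $e_0\ge0$. When $e_0\le-3$, Wu's classification gives $\nu(V)\le|e_0+1|\,a_1a_2a_3$.

For $e_0\in\{-1,-2\}$, Ghiggini [Gh, §§2–3] proves the following. In coordinates where the meridians have slopes $-r_i$, the exceptional fibres have convex neighbourhoods with two dividing curves of slopes $p_i/q<-r_i$. These fractions are reduced, and no fraction with denominator at most $q$ lies strictly between $p_i/q$ and $-r_i$. Moreover
$$p_1+p_2+p_3=e_0q-1,$$
and these numbers determine the structure outside the three neighbourhoods up to isotopy.

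So $q$ determines the $p_i$. The intersection number of a dividing curve with the meridian is
$$d_i=a_iq\,(-r_i-p_i/q)\le a_i.$$
By (F5), each $q$ accounts for $O(a^3)$ structures.

If $q>a$, then $p_i/q$ and $-r_i$ are consecutive among the fractions of denominator at most $q$. Hence $d_i=1$. Dividing by $a_i$ and summing over $i$ gives
$$qe=1-\frac1{a_1}-\frac1{a_2}-\frac1{a_3}.$$
This has at most one solution $q$, unless $e=0$ and $\sum1/a_i=1$. In that case $V$ is a torus bundle, which is excluded. (Compare [CGH1, §6.2].) Thus at most $a+1$ values of $q$ occur.

Every count above is at most $2^{O(t)}$. ∎

**Proof of Theorem 1.** Write $V$ as a connected sum of prime manifolds $V_i$, which are atoroidal. Colin's connected sum theorem [Co] gives $\nu(V)\le\prod_i\nu(V_i)$.

Since $H_1(V)$ has $O(t)$ generators, at most $O(t)$ summands are $S^1\times S^2$, $\mathbb{RP}^3$ or $\pm L(3,1)$. Each of these carries $O(1)$ tight structures, and $\nu(S^3)=1$.

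Matveev's complexity is additive under connected sum, and its value on $V$ is at most $t$. For every other prime summand it equals the least number $t_i$ of tetrahedra in a triangulation [Ma]. Hence $\sum t_i\le t$. Corollary 6.2 and Proposition 7.1 now give
$$\nu(V)\le2^{O(t)}\prod_i2^{O(t_i^2)}\le2^{O(t^2)}.\qquad∎$$

## References

- **[BC]** J. Bowden, V. Colin, *On the finiteness of Anosov flows on 3-manifolds via contact geometry*, arXiv:2609.03700.
- **[CM]** A. Cavallo, I. Matkovič, *Heegaard Floer homology and maximal twisting numbers*, arXiv:2604.28162.
- **[Co]** V. Colin, *Chirurgies d'indice un et isotopies de sphères dans les variétés de contact tendues*, C. R. Acad. Sci. Paris 324 (1997).
- **[CGH1]** V. Colin, E. Giroux, K. Honda, *Notes on the isotopy finiteness*, arXiv preprint, 2003.
- **[CGH2]** V. Colin, E. Giroux, K. Honda, *Finitude homotopique et isotopique des structures de contact tendues*, Publ. Math. IHÉS 109 (2009); arXiv:0805.3051.
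- **[CoM]** J. Conway, H. Min, *Classification of tight contact structures on surgeries on the figure-eight knot*, arXiv:1901.06066.
- **[El]** Y. Eliashberg, *Contact 3-manifolds twenty years since J. Martinet's work*, Ann. Inst. Fourier 42 (1992).
- **[Gh]** P. Ghiggini, *On tight contact structures with negative maximal twisting number on small Seifert manifolds*, Algebr. Geom. Topol. 8 (2008); arXiv:0707.4494.
- **[Gi1]** E. Giroux, *Convexité en topologie de contact*, Comment. Math. Helv. 66 (1991).
- **[Gi2]** E. Giroux, *Structures de contact en dimension trois et bifurcations des feuilletages de surfaces*, Invent. Math. 141 (2000).
- **[HLP]** J. Hass, J. Lagarias, N. Pippenger, *The computational complexity of knot and link problems*, J. ACM 46 (1999).
- **[He]** W. Heil, *Elementary surgery on Seifert fiber spaces*, Yokohama Math. J. 22 (1974).
- **[Ho1]** K. Honda, *On the classification of tight contact structures I*, Geom. Topol. 4 (2000).
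- **[Ho2]** K. Honda, *Gluing tight contact structures*, Duke Math. J. 115 (2002).
- **[HKM]** K. Honda, W. Kazez, G. Matić, *Convex decomposition theory*, Int. Math. Res. Not. (2002); arXiv:math/0102022.
- **[Ma]** S. Matveev, *Complexity theory of three-dimensional manifolds*, Acta Appl. Math. 19 (1990).
- **[MN]** H. Min, I. Nonino, *Tight contact structures on a family of hyperbolic L-spaces*, arXiv:2311.14103.
- **[Wu]** H. Wu, *Legendrian vertical circles in small Seifert spaces*, Commun. Contemp. Math. 8 (2006).
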